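\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Universality of domain-induced bifurcations]{Conformal Deformation of Star-Shaped Domains and Universality of Lane--Emden Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which bifurcations the positive solutions of
\[
-\Delta v=v^p\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\]
can undergo when $p>1$ is fixed and only the planar domain $\Omega$ varies. Among convex domains none occurs, by the recent solution of Dancer's conjecture in the plane. We prove that among star-shaped domains all gradient bifurcations of finite codimension occur.

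In fact, every function of finitely many variables and parameters is approximated, with any number of derivatives, by the Lyapunov--Schmidt reduction of the energy on a family of star-shaped domains with polynomial Riemann maps. Hence every singularity of finite codimension is realized exactly, together with a versal unfolding, and the kernel of the linearized operator can have any dimension. The domains can be taken arbitrarily close, in the $W^{1,1}$ norm of the boundary function, to any given smooth strictly star-shaped domain, for instance to the disk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the way in which the solution set of the Lane--Emden problem
\begin{equation}\label{eq:LE}
\begin{cases}
-\Delta v=v^p,\quad v>0,&\text{in }\Omega,\\
v=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
depends on the shape of $\Omega$. The exponent $p>1$ is fixed throughout, and $\Omega$ ranges over the star-shaped domains
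\[
\Omega_r=\{\varrho e^{i\theta}:0\le\varrho<r(\theta)\},
\]
where the boundary function $r$ is smooth, positive and $2\pi$-periodic.

For $p=3$, Arioli \cite{Arioli} transfers \eqref{eq:LE} to the unit disk by the Riemann map and proves, with computer assistance, that solutions persist in explicit neighborhoods of several reference domains. He proposes to follow solutions along paths of domains until invertibility is lost, and to study the bifurcations which result. We determine what such a continuation may encounter.

On a convex planar domain, \eqref{eq:LE} has exactly one solution, and it is nondegenerate. Uniqueness was conjectured by Dancer \cite{Dancer88}. The result was proved for least energy solutions by Lin \cite{Lin}, and recently in full by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. Star-shaped domains, on the other hand, may carry many solutions \cite{Dancer90}, so degenerate solutions must appear along some deformations. They are absent for generic domains \cite{SautTemam}, but little is known about them; see \cite[Section 9.1.8]{BonforteFigalli}.

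One might expect the possible degeneracies to be few. The equation contains no free coefficient, the solutions are positive, and the only datum is one function of one variable. We show that there is no restriction at any finite order. Given a function $\Phi(t,\mu)$ of $t\in\R^k$ and $\mu\in\R^l$, we construct domains $\Omega_{r_\mu}$ on which, in an open set of functions $v$, problem \eqref{eq:LE} is equivalent to
\[
\nabla_t\widetilde\Phi(t,\mu)=0,
\]
with $\widetilde\Phi$ as close to $\Phi$ as we wish. Realization theorems of this kind are known for scalar parabolic equations when the nonlinearity may be chosen \cite{Polacik,DancerPolacik}. The closest linear analogue is the theorem of Colin de Verdi\`ere \cite{CdV} prescribing a finite part of the spectrum of a Laplacian, and we borrow from it the strategy of degenerating to a finite network. To our knowledge, no such theorem was known for a fixed nonlinear equation in which only the domain varies.

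The construction attaches to a given domain a small fork with $N$ long arms, and places in each arm a translate of the ground state of the strip. Gluing these ground states is an established technique in tubular domains \cite{DancerYan,ACP}, where each bump interacts to leading order only with its neighbors. In a fork all pairs interact with comparable strength, and the Riemann map gives the interaction explicitly. In suitable variables the limiting energy is
\begin{equation}\label{eq:network}
\Psi(X,\mu)=\sum_{j=1}^NV_j(X_j,\mu)-\sum_{i<j}\frac{X_iX_j}{(\xi_i-\xi_j)^2}.
\end{equation}
Here the distinct real numbers $\xi_j$ are the prevertices of the arms, and the functions $V_j$ are governed by a small conformal deformation. Thus we control only functions of one variable and the positions of $N$ points on a line. The main point is that this suffices. Clusters of prevertices placed at the zeros of Hermite polynomials act as multipoles, multipoles produce arbitrary quadratic couplings, and these produce arbitrary polynomials. No computer assistance is used.

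The results are stated in Section~\ref{sec:main}. Section~\ref{sec:forks} constructs the domains and expands their Green functions, and Section~\ref{sec:reduction} reduces \eqref{eq:LE} to a problem in $N$ variables. The algebraic analysis of \eqref{eq:network} occupies Section~\ref{sec:algebra}. The proofs are completed in Section~\ref{sec:proofs}, and some questions are listed in Section~\ref{sec:open}. The appendix contains the facts we need about the strip.

\section{Functional setting and main results}\label{sec:main}

A polynomial $f$ is called \emph{starlike} if $f(0)=0$, $f(z)/z$ has no zeros in the closed unit disk $\overline\D$, and $\Re(zf'/f)>0$ there. Such an $f$ maps $\D$ conformally onto a domain $\Omega_r$ with $r$ real analytic. We measure boundary functions by
\[
\|r\|:=\|r\|_{W^{1,1}}+\sum_{n\in\mathbb Z}|\widehat r_n|.
\]
The last term is the norm of the unweighted Wiener algebra, the endpoint of the scale of spaces used in \cite{Arioli}.

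Let $B^k$ denote the open unit ball of $\R^k$, and let $f_\mu$, $\mu\in B^l$, be a smooth family of starlike polynomials. With $w=v\circ f_\mu$, problem \eqref{eq:LE} on $f_\mu(\D)$ becomes
\begin{equation}\label{eq:disk}
-\Delta w=|f_\mu'|^2w^p,\quad w>0\quad\text{in }\D,\qquad w=0\quad\text{on }\partial\D.
\end{equation}
Consider the Banach space
\[
\mathcal X=\{w\in H^1_0(\D):w/(1-|z|)\in L^\infty\}
\]
and the open cone $\mathcal P\subset\mathcal X$ on which $w/(1-|z|)$ has a positive lower bound. The energy
\[
I_\mu(w)=\frac12\int_\D|\nabla w|^2-\frac1{p+1}\int_\D|f_\mu'|^2w^{p+1}
\]
is smooth on $\mathcal P$. By elliptic regularity and Hopf's lemma, its critical points are exactly the solutions of \eqref{eq:disk}.

We say that the family \emph{reduces to} a function $\widetilde\Phi$ on $B^k\times B^l$ if there are an open set $\mathcal O\subset\mathcal P$, a smooth submersion $\varpi:\mathcal O\to B^k$, and constants $E\in\R$, $c>0$ such that:
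\begin{enumerate}
\item for every $(t,\mu)$, the restriction of $I_\mu$ to $\varpi^{-1}(t)$ has exactly one critical point $w_{t,\mu}$, which depends smoothly on $(t,\mu)$;
\item the Hessian of this restriction at $w_{t,\mu}$ is invertible on the closure in $H_0^1$ of the tangent space;
\item $I_\mu(w_{t,\mu})=E+c\,\widetilde\Phi(t,\mu)$.
\end{enumerate}
This is the usual variational Lyapunov--Schmidt reduction. The solutions of \eqref{eq:disk} in $\mathcal O$ are precisely the $w_{t,\mu}$ with $\nabla_t\widetilde\Phi(t,\mu)=0$. At such a solution, the Hessian of $I_\mu$ is the direct sum of $cD_t^2\widetilde\Phi$ and the Hessian along the fibre. In particular, the kernel of the linearized Dirichlet problem is isomorphic to $\ker D_t^2\widetilde\Phi$.

\begin{theorem}[Universality of the reduced energy]\label{thm:main}
Let $p>1$ and let $r_0$ be a smooth positive boundary function. Let $k,l,\nu\ge1$, $\Phi\in C^\nu(\overline{B^k\times B^l})$ and $\varepsilon>0$. There is a polynomial $f_\mu(z)$ in $(z,\mu)$ such that:
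\begin{enumerate}
\item for every $\mu\in B^l$, $f_\mu$ is starlike and $f_\mu(\D)=\Omega_{r_\mu}$ with $\|r_\mu-r_0\|<\varepsilon$;
\item the family $f_\mu$ reduces to a function $\widetilde\Phi$ with $\|\widetilde\Phi-\Phi\|_{C^\nu}<\varepsilon$.
\end{enumerate}
\end{theorem}

For singularities of finite codimension the approximation yields an exact realization. Recall that a critical point of a smooth germ has finite codimension if the partial derivatives generate an ideal of finite codimension in the ring of germs. Equivalence and versality are understood up to changes of coordinates and addition of constants \cite{AGV}.

\begin{theorem}[Realization of all singularities]\label{thm:sing}
Let $p$, $r_0$ and $\varepsilon$ be as above, and let $\gamma$ be a smooth germ with a critical point of finite codimension at $0\in\R^k$. For some $l$, there is a family of starlike polynomials with $\|r_\mu-r_0\|<\varepsilon$ which reduces to a function $\widetilde\Phi$ with the following property: for some $\mu_0\in B^l$, the germ of $\widetilde\Phi(\cdot,\mu_0)$ at $0$ is equivalent to $\gamma$, and $\widetilde\Phi$ is a versal unfolding of it.

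In particular, for every $k\ge1$, the analytic boundary functions $r$ for which \eqref{eq:LE} has a solution $v$ on $\Omega_r$ with
\[
\dim\ker(-\Delta-pv^{p-1})=k
\]
are dense among smooth positive boundary functions for the norm $\|\cdot\|$.
\end{theorem}

Global bifurcation diagrams can be prescribed as well.

\begin{corollary}\label{cor:diagram}
Let $\Gamma\subset(-1,1)^2$ be a finite union of disjoint smooth Jordan curves. There is a path of starlike polynomials, with $\|r_\mu-r_0\|<\varepsilon$, whose solutions in $\mathcal O$ are the $w_{t,\mu}$ with $(t,\mu)$ in an arbitrarily small $C^1$ perturbation of $\Gamma$.
\end{corollary}

\begin{remark}
The norm $\|\cdot\|$ cannot be replaced by the $C^2$ norm or by the weighted norms of \cite{Arioli}. In these norms a small neighborhood of $r_0\equiv1$ contains only convex domains, to which \cite{CLPZZ,BCDT} apply. Note also that our results describe the solutions in $\mathcal O$ only; the domains may carry others.
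\end{remark}

\section{Forked domains and their conformal maps}\label{sec:forks}

In this section and the next, $r_0$ and real numbers $\xi_1<\dots<\xi_N$, $N\ge2$, are fixed. After a rotation, $r_0$ attains its maximum at $\theta=0$. We use one large parameter $L$, and set
\[
R:=L^2,\qquad\delta:=e^{-2L},\qquad\lambda:=\frac{R-L}{r_0(0)}.
\]
Positive constants $c,C$ do not depend on $L$, and limits are taken as $L\to\infty$. We write
\[
S=\{\zeta=x+iy:|y|<\pi/2\},
\]
and $G_D$ denotes both the Dirichlet Green function of $-\Delta$ on a domain $D$ and the associated integral operator.

\subsection{The model domain}

On the upper half-plane $\mathbb H$, consider
\[
\Xi(w)=\frac{i\pi N}2-\sum_{j=1}^N\log(w-\xi_j).
\]
Since $\Im\Xi'>0$, this map is univalent. On $(\xi_j,\xi_{j+1})$ its imaginary part equals $\pi(j-N/2)$, while its real part is convex and tends to $+\infty$ at both ends; let $d_j$ be its minimum. The two unbounded intervals are mapped onto the lines $y=\pm\pi N/2$. Hence $\Xi$ is the Schwarz--Christoffel map onto the slit strip
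\[
M=\{|y|<\pi N/2\}\setminus\bigcup_{j=1}^{N-1}\{x\ge d_j,\ y=\pi(j-N/2)\}.
\]
The point $\xi_j$ corresponds to the end of the arm with axis $y=b_j:=\pi(j-\frac{N+1}2)$. Fix $d>1+\max d_j$. A direct computation gives
\begin{equation}\label{eq:model}
ie^{-(\Xi(w)-d-ib_j)}=(-1)^{N-j}e^d\prod_{m=1}^N(w-\xi_m).
\end{equation}
The derivative of the right-hand side at $\xi_j$ is positive, and we call it $1/a_j$.

\subsection{Attaching the fork}

Choose small angles $\theta_1<\dots<\theta_N$ with
\[
\theta_1+\theta_N=0,\qquad\sin\frac{\theta_{j+1}-\theta_j}2=\frac\pi{2(R+d_j)}.
\]
Then $R\theta_j\to b_j$, and the half-strips $S_j=e^{i\theta_j}(S\cap\{x>0\})$ and $S_{j+1}$ separate at distance $R+d_j$ from the origin. The union $\lambda\Omega_{r_0}\cup S_1\cup\dots\cup S_N$ is star-shaped. Its boundary function is the maximum of $\lambda r_0$ and of the functions
\[
\frac\pi{2|\sin(\theta-\theta_j)|},\qquad|\theta-\theta_j|<\pi/2.
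\]
It has $N+1$ corners. We smooth them by using a regularized maximum where the two competing functions differ by less than $1/L$. Call $D$ the resulting unbounded domain. On $S_j$ we use the coordinate
\[
\zeta_j=x_j+iy_j:=e^{-i\theta_j}z-R-d-L.
\]
The \emph{arms} $\{x_j>-L,\ |y_j|<\pi/2\}$ are disjoint, and their long sides lie in $\partial D$. Every compact subset of $M$ lies in $D-R$ for large $L$, and every point of $\partial M$ is a limit of points of $\partial D-R$. Thus $D-R\to M$ in the sense of Carath\'eodory.

Finally we truncate the arms. Let $\chi$ be smooth, with $0\le\chi'\le1$, equal to the identity on $[0,R+5L]$ and constant on $[R+6L,\infty]$. Let $\rho$ be the composition of $\chi$ with the boundary function of $D$, and put $\Omega:=\Omega_\rho\subset D$. This is a smooth bounded domain of diameter $O(L^2)$, and $\partial\Omega\setminus\partial D$ lies in the parts $x_j\ge3L$ of the arms. We have $\rho=\lambda r_0$ outside an interval of length $O(1/R)$. On that interval $\rho=R+O(L)$, the total variation of $\rho$ is $O(L)$, and $|\rho'|\le CR^2$. Therefore
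\begin{equation}\label{eq:close}
\|\rho/\lambda-r_0\|_\infty+\|(\rho/\lambda-r_0)'\|_{L^1}\le C/L,\qquad|\rho'/\rho|\le CR.
\end{equation}

\subsection{The Green function}

\begin{lemma}\label{lem:green}
Consider a point of the $i$th arm with coordinate $\zeta_i=\zeta$ and a point of the $j$th arm with coordinate $\zeta_j=\zeta'$, where $x,x'\ge1-L$. At this pair of points,
\begin{equation}\label{eq:green}
G_D=\mathbf 1_{i=j}\,G_S(\zeta,\zeta')+\frac\delta\pi\,C^L_{ij}(\zeta,\zeta')\,e^{-x-x'}\cos y\cos y'.
\end{equation}
The functions $C^L_{ij}$ are uniformly bounded and converge pointwise on $S\times S$ to constants $c_{ij}$. For $i\ne j$,
\[
c_{ij}=\frac{a_ia_j}{(\xi_i-\xi_j)^2}.
\]
\end{lemma}

\begin{proof}
By the Carath\'eodory kernel theorem \cite[Theorem 1.8]{Pommerenke}, there are conformal maps $\varphi:D\to\mathbb H$ such that $\varphi(\cdot+R)\to\Xi^{-1}$ locally uniformly on $M$. The variable
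\[
\omega=ie^{-L-\zeta_j}
\]
maps the $j$th arm onto the upper half of $\D$. Write $\varphi=\varphi_j(\omega)$ there. By Schwarz reflection, $\varphi_j$ extends to a univalent meromorphic function on $\D\setminus\{0\}$, and hence on $\D$. The sets $\varphi_j(\D)$ are disjoint. They omit a fixed disk, contained in the image of the handle of the fork, so the $\varphi_j$ form a normal family.

On the upper half-disk, $\varphi_j$ converges to a branch of the inverse of the polynomial \eqref{eq:model}. It therefore converges locally uniformly on $\D$ to a univalent function without poles, and
\begin{equation}\label{eq:phij}
\varphi_j(0)\to\xi_j,\qquad\varphi_j'(0)\to a_j.
\end{equation}
The limits also have disjoint images. Consequently the functions
\[
K_{ij}(\omega,\omega')=\log|\varphi_i(\omega)-\varphi_j(\omega')|-\mathbf 1_{i=j}\log|\omega-\omega'|
\]
are smooth for $|\omega|,|\omega'|\le1/2$ and converge there with all derivatives.

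Now $G_{\mathbb H}(w,w')=\frac1{2\pi}\log\bigl|\frac{w-\overline{w'}}{w-w'}\bigr|$, and $\omega$ maps $S$ onto $\mathbb H$. Hence
\[
G_D-\mathbf 1_{i=j}G_S=\frac1{2\pi}\bigl[K_{ij}(\omega,\overline{\omega'})-K_{ij}(\omega,\omega')\bigr].
\]
This vanishes when $\omega$ or $\omega'$ is real. So it equals $\pi^{-1}\Im\omega\,\Im\omega'$ times a smooth function of $(\omega,\omega')$ which converges uniformly. Since $\Im\omega=e^{-L-x}\cos y$, and $\omega\to0$ for fixed $\zeta$, this proves \eqref{eq:green} and the convergence. The value of $c_{ij}$ follows from \eqref{eq:phij} and
\[
G_{\mathbb H}(w,w')=\frac1{4\pi}\log\Bigl(1+\frac{4\Im w\,\Im w'}{|w-w'|^2}\Bigr).\qedhere
\]
\end{proof}

\subsection{Conformal deformations}

By a \emph{control} we mean a function
\[
h(\zeta,\mu)=P(\zeta,\mu)e^{-\kappa\zeta^2},
\]
where $P$ is a real polynomial and $\kappa>0$. It is bounded on $S\times B^l$ and tends to zero at both ends of $S$. Fix controls $h_1,\dots,h_N$, and let $g:\D\to\Omega$ be a Riemann map with $g(0)=0$. It is smooth on $\overline\D$, and $g'\neq0$ there.

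\begin{lemma}\label{lem:deform}
For large $L$ there is a function $\eta_\mu$, holomorphic in $\Omega$, continuous on $\overline\Omega$, and polynomial in $\mu$ of bounded degree, with the following properties.
\begin{enumerate}
\item Its coefficients are uniformly bounded. In the coordinate $\zeta_j$, they converge pointwise on $S$ to those of $h_j$.
\item Let $\Theta_\mu(z)=z+\delta\int_0^z\eta_\mu$ and $f_\mu=\lambda^{-1}\Theta_\mu\circ g$. Then $f_\mu$ is a polynomial in $(z,\mu)$ and is starlike for $\mu\in B^l$. Its boundary function satisfies $\sup_\mu\|r_\mu-r_0\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
\psi_j=-L-\log\frac{\varphi-\varphi_j(0)}{i\varphi_j'(0)}
\]
maps $D$ conformally onto $S$. In the coordinate $\zeta_j$ it converges to the identity, while in the coordinates of the other arms its real part tends to $-\infty$. Thus $\sum_jh_j(\psi_j,\mu)$ satisfies (1). Polynomials are dense in the disk algebra. We may therefore change the coefficients of this sum by at most $\delta$ so that $(1+\delta\,\eta_\mu\circ g)g'$ becomes a polynomial. This defines $\eta_\mu$.

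Integrating along radial segments, we find $\Theta_\mu(z)/z=1+O(\delta)$; also $\Theta_\mu'=1+O(\delta)$. Hence
\[
\frac{zf_\mu'}{f_\mu}=\frac{zg'}g\,(1+O(\delta)).
\]
On $\partial\D$, the quantity $zg'/g$ is a positive multiple of $1-i\rho'/\rho$. By \eqref{eq:close} and $R\delta\to0$, the polynomial $f_\mu$ is starlike.

Along $\partial\Omega$, parametrized by $\theta$, the function $\log(\Theta_\mu(z)/z)$ is $O(R\delta)$ in $C^1$. Total variation does not depend on the parametrization. So \eqref{eq:close} shows that $u=r_\mu-r_0$ satisfies
\[
\|u\|_\infty+\|u'\|_{L^1}\le C/L,\qquad\|u'\|_\infty\le CL^2.
\]
We use $|\widehat u_n|\le C/(L|n|)$ for $0<|n|\le L^6$, and the Cauchy--Schwarz inequality for the higher modes. This gives $\sum|\widehat u_n|\le CL^{-1}\log L$.
\end{proof}

Under $w=\lambda^{2/(p-1)}v\circ g$, the energy $I_\mu(w)$ is a constant positive multiple of
\begin{equation}\label{eq:J}
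J_\mu(v)=\frac12\int_\Omega|\nabla v|^2-\frac1{p+1}\int_\Omega q_\mu v^{p+1},\qquad q_\mu=|1+\delta\eta_\mu|^2.
\end{equation}
From now on we work with $J_\mu$ on the fixed domain $\Omega$.

\section{The finite-dimensional reduction}\label{sec:reduction}

Let $U$ be the ground state of $-\Delta U=U^p$ in $H_0^1(S)$. By Lemma~\ref{lem:strip},
\begin{equation}\label{eq:U}
c\,e^{-|x|}\cos y\le U\le Ce^{-|x|}\cos y,\qquad|\partial_x^nU|\le C_nU,
\end{equation}
and the kernel of $-\Delta-pU^{p-1}$ in $H_0^1(S)$ is spanned by $U_x$. Set
\[
E_0=\Bigl(\frac12-\frac1{p+1}\Bigr)\int_SU^{p+1},\qquad A=\int_SU^pe^{-x}\cos y>0.
\]
We write $G=G_\Omega$ and $\langle u,v\rangle=\int\nabla u\cdot\nabla v$. The Poincar\'e constant of $\Omega$ is $O(L^2)$. On the parts $|x_j|<L$ of the arms, the Poincar\'e and Sobolev inequalities hold with uniform constants.

\subsection{The approximate solution}

Let $Q_j$ be the part $|x_j|<L-1$ of the $j$th arm, and $Q=\bigcup Q_j$. For $s\in B^N$ define
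\[
U_j=U(\zeta_j-s_j),\qquad F=\sum_jU_j^p\mathbf 1_{Q_j},\qquad W=W(s)=GF,\qquad W_0=W(0).
\]
By \eqref{eq:U}, $F(s)$ is comparable to $F(0)$ and $|\partial_s^\alpha F|\le CF$. Hence
\begin{equation}\label{eq:relative}
cW_0\le W\le CW_0,\qquad|\partial_s^\alpha W|\le CW.
\end{equation}
In this section, every $O(\cdot)$ and $o(\cdot)$ estimate also holds for each derivative in $(s,\mu)$, uniformly in these variables.

\begin{lemma}\label{lem:W}
In $Q_j$,
\begin{equation}\label{eq:Wexp}
W-U_j=\frac\delta\pi e^{-x}\cos y\sum_i\int_{Q_i}C^L_{ji}\,e^{-x'}\cos y'\,U_i^p
+O\bigl(e^{-(p+1)L+|x|}+e^{-3L}\bigr).
\end{equation}
In particular $W-U_j=O(\delta e^{|x|})$ there. Moreover,
\begin{equation}\label{eq:W0}
c\,e^{-|x|}\cos y\le W_0\le Ce^{-|x|}\ \text{ in }Q_j,\qquad W_0\le Ce^{-L}\ \text{ in }\Omega\setminus Q.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green} and $U_j=G_S(U_j^p)$, we have $G_DF\le Ce^{-|x_j|}$ for $x_j\ge1-L$. The difference $G_DF-W$ is harmonic in $\Omega$, with boundary values between $0$ and $Ce^{-3L}$. So it obeys these bounds throughout $\Omega$.

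The integral of $G_S(\zeta,\cdot)$ over a portion of $S$ of unit length around $x'$ is at most $Ce^{-|x-x'|}$. Therefore, in $Q_j$,
\[
U_j-G_S(U_j^p\mathbf 1_{Q_j})=G_S(U_j^p\mathbf 1_{|x|>L-1})\le Ce^{-(p+1)L+|x|}.
\]
Together with \eqref{eq:green} this gives \eqref{eq:Wexp}. The same bounds hold for $s$-derivatives, since $|\partial_s^\alpha U_j^p|\le CU_j^p$ and the kernels $G_S$ and $G_D-G$ are nonnegative.

The upper bounds in \eqref{eq:W0} follow from $W\le G_DF$ and the maximum principle. Comparison with the Green potential in the rectangle $|x_j|<1$ gives $W_0\ge c\cos y$ on $x_j=0$. Comparison with $\cos y\,\sinh(L-|x|)/\sinh L$ then gives the lower bound.
\end{proof}

\subsection{Inversion of the linearized operator}

The function $v^p$ need not be smooth at $v=0$, so we must control the quotient by $W_0$ as well as the energy. We use the norm
\[
\|\phi\|_*=\|\phi/W_0\|_\infty+e^L\|\nabla\phi\|_2.
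\]
For each $L$, the corresponding space $\mathcal X_*\subset H_0^1(\Omega)$ is the image of $\mathcal X$ under $g$.

\begin{lemma}\label{lem:weighted}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for large $L$,
\[
G|u|\le\bigl(\epsilon\|u/W_0^p\|_\infty+C_\epsilon\|u\|_{L^4(Q)}\bigr)W_0.
\]
Consequently, $\|G(m\phi)\|_*\le C\|\phi\|_*$ whenever $|m|\le W_0^{p-1}$.
\end{lemma}

\begin{proof}
We use the planar $3G$ inequality (cf.\ \cite{ChungZhao})
\begin{equation}\label{eq:3G}
G(z,z')G(z',z'')\le C\,G(z,z'')\bigl(1+G(z,z')+G(z',z'')\bigr).
\end{equation}
Its constant is universal for simply connected domains. Indeed, $G=\mathfrak g(\mathrm{dist})$, where dist is the hyperbolic distance and $\mathfrak g(a)=\frac1{2\pi}\log\coth(a/2)$. For $a\le b$ we have $\mathfrak g(a+b)\ge c\,\mathfrak g(b)$ if $a\le1$, and $\mathfrak g(a+b)\ge c\,\mathfrak g(a)\mathfrak g(b)$ if $a\ge1$. The triangle inequality gives \eqref{eq:3G}.

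Since $W_0$ is the potential of a nonnegative function, \eqref{eq:3G} implies
\[
G(VW_0)\le C\bigl(\|V\|_{L^1}+\|GV\|_\infty\bigr)W_0\qquad\text{for }V\ge0.
\]
Let $K=\bigcup_j(Q_j\cap\{|x_j|\le b\})$ and $V=W_0^{p-1}\mathbf 1_{\Omega\setminus K}$. The potential of a portion of $Q_j$ of unit length is bounded, by \eqref{eq:green} and the maximum principle. Also $G1\le CL^4$. By \eqref{eq:W0},
\[
\|V\|_{L^1}+\|GV\|_\infty\le Ce^{-(p-1)b}+CL^4e^{-(p-1)L}.
\]
For $b$ and $L$ large, the part of $u$ outside $K$ thus contributes the first term of the claim.

Boundary $W^{2,4}$ estimates in the rectangles $|x_j|<b+1$ give
\[
G(|u|\mathbf 1_K)\le C_b\|u\|_{L^4(Q)}\cos y_j\le C_b'\|u\|_{L^4(Q)}W_0\quad\text{on }K.
\]
The maximum principle extends the last bound to $\Omega$. The final assertion follows from the first one and from $\int W_0^{p-1}\phi^2\le C\|\nabla\phi\|_2^2$, a consequence of \eqref{eq:W0}.
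\end{proof}

Put $e_j=\partial_{s_j}W(0)$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:gram}
\langle e_i,e_j\rangle\to\mathbf 1_{i=j}\;p\int_SU^{p-1}U_x^2.
\end{equation}
Let $\Pi$ be the orthogonal projection of $H_0^1(\Omega)$ onto
\[
\mathcal E=\{e_1,\dots,e_N\}^\perp=\Bigl\{\phi:\int_{Q_j}U^{p-1}U_x\,\phi=0\text{ for all }j\Bigr\}.
\]
By \eqref{eq:relative} and \eqref{eq:gram}, $|\Pi\phi-\phi|\le C\|\nabla\phi\|_2W_0$. In particular, $\Pi$ is uniformly bounded on $\mathcal X_*$.

\begin{lemma}\label{lem:inverse}
For large $L$, the operator $\mathcal L\phi=\phi-p\,\Pi G(W_0^{p-1}\phi)$ has a uniformly bounded inverse both on $\mathcal E$ and on $\mathcal E\cap\mathcal X_*$.
\end{lemma}

\begin{proof}
The operator is self-adjoint on $\mathcal E$. If the first assertion fails, then along a sequence $L\to\infty$ there are $\phi_L\in\mathcal E$ with $\|\nabla\phi_L\|_2=1$ and $\mathcal L\phi_L\to0$. In each coordinate $\zeta_j$, a subsequence converges locally weakly to some $\phi\in H_0^1(S)$ with $\int U^{p-1}U_x\phi=0$. Testing with compactly supported functions which satisfy the same constraint, we find
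\[
-\Delta\phi-pU^{p-1}\phi=aU^{p-1}U_x
\]
for some $a\in\R$. Multiplication by $U_x$ gives $a=0$, and then $\phi=0$. By local compactness and \eqref{eq:W0}, $\int W_0^{p-1}\phi_L^2\to0$. Hence $\langle\mathcal L\phi_L,\phi_L\rangle\to1$, a contradiction.

Now let $\mathcal L\phi=\psi\in\mathcal E\cap\mathcal X_*$. Since $G(W_0^{p-1}\phi)\in C^1(\overline\Omega)$, we have $\phi\in\mathcal X_*$. Lemma~\ref{lem:weighted} with $\epsilon=1/(2p)$ gives
\[
\|\phi/W_0\|_\infty\le\|\psi/W_0\|_\infty+\tfrac12\|\phi/W_0\|_\infty+C\|\nabla\phi\|_2.
\]
Combined with $\|\nabla\phi\|_2\le C\|\nabla\psi\|_2$, this proves the second assertion.
\end{proof}

\subsection{The reduced energy}

\begin{proposition}\label{prop:reduction}
There is $\sigma>0$, independent of the controls, such that the following holds for large $L$. The map $(s,\phi)\mapsto W(s)+\phi$ is a diffeomorphism from
\[
\{|s|<\sigma\}\times\{\phi\in\mathcal E:\|\phi\|_*<\sigma\}
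\]
onto an open subset of $\mathcal X_*$, whose elements are at least $W_0/2$. For every $(s,\mu)$, the function $\phi\mapsto J_\mu(W(s)+\phi)$ has exactly one critical point $\phi(s,\mu)$ in this ball. It is nondegenerate and smooth in $(s,\mu)$. Moreover,
\[
\Psi_L(s,\mu):=\delta^{-1}\bigl[J_\mu(W(s)+\phi(s,\mu))-NE_0\bigr]
\]
converges uniformly, with all derivatives, to
\begin{equation}\label{eq:limit}
\Psi_\infty(s,\mu)=-\frac{A^2}{2\pi}\sum_{i,j}c_{ij}e^{-s_i-s_j}
-\frac2{p+1}\sum_j\int_SU(\zeta)^{p+1}\Re h_j(\zeta+s_j,\mu).
\end{equation}
\end{proposition}

\begin{proof}
For $|s|<\sigma$, the derivative of $s\mapsto(\langle W(s),e_j\rangle)_j$ is within $C\sigma$ of the Gram matrix \eqref{eq:gram}. This and \eqref{eq:relative} give the first assertion for small $\sigma$.

\emph{The residual.} Let $\mathcal R=q_\mu W^p-F$. In $Q_j$, the functions $W_\vartheta=U_j+\vartheta(W-U_j)$, $0\le\vartheta\le1$, satisfy $|\partial_s^\alpha W_\vartheta|\le CW_\vartheta$. Hence
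\begin{equation}\label{eq:power}
W_\vartheta^{p-1}=O(e^{-(p-1)|x|}),
\end{equation}
derivatives included. Since $W^p-U_j^p=p(W-U_j)\int_0^1W_\vartheta^{p-1}d\vartheta$, we get $\mathcal R=O(\delta e^{(2-p)|x|})$ in $Q_j$. Outside $Q$ we have $\mathcal R=O(e^{-pL})$. Using also $F\le CW_0^p$, we conclude that
\[
\mathcal R=O(e^{-\min(p,2)L})\quad\text{and}\quad\mathcal R=O(W_0^p)\quad\text{in }\Omega.
\]
Because $p>1$, the Poincar\'e inequality and Lemma~\ref{lem:weighted} yield
\begin{equation}\label{eq:residual}
G\mathcal R=o(1)\quad\text{in }\mathcal X_*.
\end{equation}

\emph{The correction.} The critical points in question solve $\Pi[W+\phi-G(q_\mu(W+\phi)^p)]=0$. Equivalently, they are the fixed points of
\[
\mathcal T(\phi)=\mathcal L^{-1}\Pi G\bigl[q_\mu(W+\phi)^p-F-pW_0^{p-1}\phi\bigr].
\]
For $|s|,\|\phi\|_*\le\sigma$ and large $L$,
\[
|q_\mu(W+\phi)^{p-1}-W_0^{p-1}|\le C\sigma W_0^{p-1},
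\]
with $C$ independent of the controls. By Lemmas~\ref{lem:weighted} and~\ref{lem:inverse}, we can fix $\sigma$ so that $D_\phi\mathcal T$ has norm at most $1/2$, both on $\mathcal E$ and on $\mathcal E\cap\mathcal X_*$. By \eqref{eq:residual}, $\mathcal T(0)=o(1)$. The contraction mapping theorem gives a unique fixed point, smooth in $(s,\mu)$. The Hessian $\mathcal L(\mathrm{Id}-D_\phi\mathcal T)$ is invertible on $\mathcal E$.

Consider any derivative of the bracket in $\mathcal T$ which involves $n\ge1$ differentiations in $\phi$, in directions $\phi_1,\dots,\phi_n$. By \eqref{eq:relative} it is $\phi_1$ times a function bounded by $CW_0^{p-1}\prod_{i\ge2}\|\phi_i\|_*$. So the corresponding derivatives of $\mathcal T$ are uniformly bounded on $\mathcal X_*$. Differentiating $\phi=\mathcal T(\phi)$ repeatedly and using \eqref{eq:residual}, we obtain $\phi(s,\mu)=o(1)$ in $\mathcal X_*$, with all derivatives. In particular, $\phi=o(e^{-L})$ in $H_0^1$. Therefore
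\begin{multline*}
J_\mu(W+\phi)-J_\mu(W)\\
=-\langle G\mathcal R,\phi\rangle+\frac12\|\nabla\phi\|_2^2
-p\int_0^1(1-\vartheta)\int_\Omega q_\mu(W+\vartheta\phi)^{p-1}\phi^2\,d\vartheta=o(\delta).
\end{multline*}

\emph{The energy of $W$.} We have $\|\nabla W\|_2^2=\int FW$. In $Q_j$, Taylor's formula and \eqref{eq:power} give
\[
W^{p+1}=U_j^{p+1}+(p+1)U_j^p(W-U_j)+O(\delta^2e^{(3-p)|x|}).
\]
The last term has integral $o(\delta)$. So do $W^{p+1}$ over $\Omega\setminus Q$ and $U_j^{p+1}$ over $|x|>L-1$. Thus
\[
J_\mu(W)=NE_0-\frac12\sum_j\int_{Q_j}U_j^p(W-U_j)-\frac{2\delta}{p+1}\sum_j\int_{Q_j}U_j^{p+1}\Re\eta_\mu+o(\delta).
\]
We insert \eqref{eq:Wexp}. Since $U^pe^{|x|}$ is integrable on $S$, dominated convergence together with Lemmas~\ref{lem:green} and~\ref{lem:deform} gives \eqref{eq:limit}.
\end{proof}

\section{Universality of the inverse-square interaction}\label{sec:algebra}

A \emph{network polynomial} is a function of the form \eqref{eq:network} in which the $\xi_j$ are distinct and the $V_j$ are real polynomials. In this section, polynomials converge coefficientwise and with bounded degree.

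\begin{proposition}\label{prop:algebra}
Let $\Phi(t,\mu)$ be a real polynomial on $\R^k\times\R^l$. There are $N>k$ and a nondegenerate quadratic form $\mathcal Q$ on $\R^{N-k}$ such that
\[
\Phi(t,\mu)+\mathcal Q(\beta)
\]
is a limit of polynomials $\Psi(T(t,\beta),\mu)$, where $\Psi$ is a network polynomial in $N$ variables and $T$ is a linear automorphism of $\R^N$.
\end{proposition}

\subsection{Multipoles}

A \emph{multipole} of order $n\ge1$ at $j\in\R$ is a functional
\[
\Lambda u=u^{(n)}(j)+\sum_{a<n}\alpha_au^{(a)}(j),\qquad\alpha_a\in\R.
\]

\begin{lemma}\label{lem:multipole}
For any real numbers $B_{ij}$, $1\le i<j\le J$, there are multipoles $\Lambda_j$ at the points $j=1,\dots,J$ such that
\[
(\Lambda_i\otimes\Lambda_j)\,(\xi-\xi')^{-2}=B_{ij}\qquad\text{for }i<j.
\]
\end{lemma}

\begin{proof}
Take $\Lambda_1u=u'(1)$, and suppose $\Lambda_1,\dots,\Lambda_{j-1}$ are chosen. The rational function $u_i(\xi')=\Lambda_i(\cdot-\xi')^{-2}$ has a pole at $i$ and no other. Hence $u_1,\dots,u_{j-1}$ are linearly independent, and they are analytic near $j$. For some $n\ge1$, their Taylor polynomials of degree $n-1$ at $j$ are then linearly independent. The equations $\Lambda_ju_i=B_{ij}$ can therefore be solved for $\alpha_0,\dots,\alpha_{n-1}$.
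\end{proof}

\subsection{Clusters of Hermite nodes}

We shall replace a multipole by $n+1$ nearby nodes, and must make sure that they behave as a single variable. The following computation is a variant of Calogero's matrix representation of differential operators at the zeros of classical polynomials \cite{Calogero}.

\begin{lemma}\label{lem:hermite}
Let $H$ be the monic Hermite polynomial of degree $n+1$, so that $H''-2xH'+2(n+1)H=0$. Let $x_0,\dots,x_n$ be its zeros, and $m_a=1/H'(x_a)$. Then the kernel of the quadratic form
\[
\mathcal Q_n(\beta)=\frac12\sum_{a<b}\frac{m_am_b}{(x_a-x_b)^2}\Bigl(\frac{\beta_a}{m_a}-\frac{\beta_b}{m_b}\Bigr)^2
\]
is spanned by $(m_0,\dots,m_n)$. In particular, $\mathcal Q_n$ is nondegenerate on $\{\beta_0=0\}$.
\end{lemma}

\begin{proof}
Write $\beta_a=m_aP(x_a)$ with $\deg P\le n$. The residues of
\[
\frac{P(x)-P(x_a)}{(x-x_a)^2H(x)}
\]
sum to zero. Since $H''(x_a)=2x_aH'(x_a)$, this gives
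\[
\frac{\partial\mathcal Q_n}{\partial\beta_a}=\sum_{b\ne a}m_b\frac{P(x_a)-P(x_b)}{(x_a-x_b)^2}
=m_a\Bigl(\frac12P''(x_a)-x_aP'(x_a)\Bigr).
\]
If all these quantities vanish, then $\frac12P''-xP'$ has $n+1$ zeros and degree at most $n$, so it is zero. Comparing leading coefficients, we see that $P$ is constant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:algebra}}

We first allow arbitrary quadratic couplings. Powers of linear forms span all polynomials, a classical fact in the theory of ridge functions \cite{Pinkus}. Hence
\[
\Phi(t,\mu)=\sum_{j=1}^JP_j(\ell_j(t),\mu),
\]
with polynomials $P_j$ and linear forms $\ell_j$. Adding zero terms, we may assume that $\ell=(\ell_j):\R^k\to\R^J$ is injective. Let $\Pi_0$ be the orthogonal projection onto $(\ell\R^k)^\perp$. For $\kappa>0$ set
\begin{equation}\label{eq:ridge}
\Psi^\kappa(u,\mu)=\sum_jP_j(\kappa u_j,\mu)+\frac12|\Pi_0u|^2
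=\sum_j\widetilde P_j(u_j,\mu)-\sum_{i<j}B_{ij}u_iu_j.
\end{equation}
The numbers $B_{ij}=-(\Pi_0)_{ij}$ do not depend on $\kappa$. For $\beta'\in(\ell\R^k)^\perp$,
\begin{equation}\label{eq:first}
\Psi^\kappa(\kappa^{-1}\ell(t)+\beta',\mu)\to\Phi(t,\mu)+\tfrac12|\beta'|^2\qquad\text{as }\kappa\to0.
\end{equation}

It remains to realize $\Psi^\kappa$ for fixed $\kappa$. Let $\Lambda_j$ be given by Lemma~\ref{lem:multipole}, with orders $n_j$. For small $\epsilon>0$, place nodes at
\[
\xi_{ja}=j+\epsilon x_a,\qquad0\le a\le n_j,
\]
where the $x_a$ are as in Lemma~\ref{lem:hermite} with $n=n_j$. Thus $N=\sum(n_j+1)$. Define weights $m_{ja}$ by requiring
\[
\sum_am_{ja}P(\xi_{ja})=\Lambda_jP\qquad\text{for }\deg P\le n_j.
\]
Applying $\Lambda_j$ to the Lagrange basis, we find
\begin{equation}\label{eq:weights}
\epsilon^{n_j}m_{ja}\to n_j!/H'(x_a)\ne0\qquad\text{as }\epsilon\to0.
\end{equation}
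As the nodes coalesce, the interpolation polynomials of a holomorphic function converge to its Taylor polynomial, uniformly over locally bounded families. For $i\ne j$, the sums $\sum_am_{ia}(\xi_{ia}-\xi_{jb})^{-2}$ therefore stay bounded, and for $i<j$,
\begin{equation}\label{eq:cross}
\sum_{a,b}\frac{m_{ia}m_{jb}}{(\xi_{ia}-\xi_{jb})^2}\to B_{ij}.
\end{equation}

Now consider
\begin{multline*}
\Psi(X,\mu)=\sum_j\widetilde P_j\Bigl(\frac{X_{j0}}{m_{j0}},\mu\Bigr)
+\frac12\sum_j\sum_{a<b}\frac{m_{ja}m_{jb}}{(\xi_{ja}-\xi_{jb})^2}\Bigl(\frac{X_{ja}}{m_{ja}}-\frac{X_{jb}}{m_{jb}}\Bigr)^2\\
-\sum_{i<j}\sum_{a,b}\frac{X_{ia}X_{jb}}{(\xi_{ia}-\xi_{jb})^2}.
\end{multline*}
Expanding the squares shows that this is a network polynomial. Make the invertible substitution
\[
X_{ja}=m_{ja}u_j+\epsilon\beta_{ja},\qquad\beta_{j0}=0.
\]
The first sum becomes $\sum\widetilde P_j(u_j,\mu)$. The second does not involve $u$, and by \eqref{eq:weights} it tends to $\sum_j\mathcal Q_{n_j}(\beta_j)$. In the third, the terms containing $\beta$ are $O(\epsilon)$, and the others are handled by \eqref{eq:cross}. Hence
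\[
\Psi\to\Psi^\kappa(u,\mu)+\sum_j\mathcal Q_{n_j}(\beta_j)\qquad\text{as }\epsilon\to0.
\]
Together with \eqref{eq:first}, this proves the proposition with $\mathcal Q=\frac12|\beta'|^2+\sum_j\mathcal Q_{n_j}(\beta_j)$, which is nondegenerate by Lemma~\ref{lem:hermite}.\qed

\section{Proofs of the main results}\label{sec:proofs}

We first check that the controls produce arbitrary functions of one variable.

\begin{lemma}\label{lem:controls}
As $h$ ranges over all controls, the functions
\[
(s,\mu)\mapsto\int_SU(\zeta)^{p+1}\Re h(\zeta+s,\mu)
\]
are dense in $C^n([-1,1]\times\overline{B^l})$ for every $n$.
\end{lemma}

\begin{proof}
Let $h=Pe^{-\kappa\zeta^2}$. As $\kappa\to0$, the integral converges with all derivatives to the one with $h$ replaced by $P$. For $P=\zeta^m\mu^\alpha$, the latter is $\mu^\alpha$ times a polynomial in $s$ of degree $m$, with leading coefficient $\int U^{p+1}>0$. So every real polynomial in $(s,\mu)$ is such a limit.
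\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Phi$ is a polynomial. Take $N$ and $\mathcal Q$ from Proposition~\ref{prop:algebra}, and put $\mathcal B=\overline{B^k\times B^{N-k}\times B^l}$. By the implicit function theorem, $\Phi+\mathcal Q$ has an open neighborhood $\mathcal U$ in $C^{\nu+2}(\mathcal B)$ with the following property. For each $(t,\mu)$, every smooth function in $\mathcal U$ has exactly one critical point in the variable $\beta\in B^{N-k}$. This point is nondegenerate, and the critical value is within $\varepsilon$ of $\Phi$ in $C^\nu$.

We now make four choices, in order.

First, choose a network polynomial $\Psi$ and a linear automorphism $T$ with $\Psi(T(\cdot),\cdot)\in\mathcal U$. After relabelling, its nodes satisfy $\xi_1<\dots<\xi_N$. They determine the domains of Section~\ref{sec:forks} and the constants $a_j$, $c_{ij}$ and $\sigma$.

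Second, for $\tau>0$ introduce variables $X_j$ by
\[
\frac{Aa_j}{\sqrt\pi}\,(e^{-s_j}-1)=\tau X_j.
\]
Fix $\tau$ so small that $X=T(t,\beta)$ corresponds to a point with $|s|<\sigma$ whenever $|t|,|\beta|\le1$. By Lemma~\ref{lem:green},
\[
-\frac{A^2}{2\pi\tau^2}\sum_{i,j}c_{ij}e^{-s_i-s_j}
=-\sum_{i<j}\frac{X_iX_j}{(\xi_i-\xi_j)^2}+\sum_j\widetilde V_j(X_j),
\]
where the $\widetilde V_j$ are polynomials of degree at most two.

Third, use Lemma~\ref{lem:controls} to choose $h_j$ so that $\tau^{-2}$ times its contribution to \eqref{eq:limit} approximates $V_j-\widetilde V_j$ in $C^{\nu+2}$. If the approximation is good enough, then $\tau^{-2}\Psi_\infty$, as a function of $(t,\beta,\mu)$, belongs to $\mathcal U$.

Fourth, take $L$ so large that $\tau^{-2}\Psi_L\in\mathcal U$ and $\|r_\mu-r_0\|<\varepsilon$ for all $\mu$. This is possible by Proposition~\ref{prop:reduction} and Lemma~\ref{lem:deform}.

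Let $\mathcal O$ consist of the functions $W(s(t,\beta))+\phi$ with $|t|,|\beta|<1$, $\phi\in\mathcal E$ and $\|\phi\|_*<\sigma$, transferred to the disk as in \eqref{eq:J}. Let $\varpi$ be the coordinate $t$. A point of a fibre is critical for the restricted energy exactly when $\phi=\phi(s,\mu)$ and $\nabla_\beta\Psi_L=0$. There is exactly one such point. The Hessian there is the direct sum of the Hessian in $\phi$ and $\delta D_\beta^2\Psi_L$, and both are invertible. Thus the family reduces to the critical value of $\tau^{-2}\Psi_L$, which is within $\varepsilon$ of $\Phi$ in $C^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $m$ be the codimension of the Jacobian ideal of $\gamma$, and $n=m+1$. We use three standard facts \cite[Part I]{AGV}. A germ with the same $n$-jet as $\gamma$ is equivalent to $\gamma$. Its Jacobian ideal contains all germs vanishing to order $m$. An unfolding is versal if its derivatives in the parameters, together with the constants, span the quotient by the Jacobian ideal.

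We may thus take $\gamma$ to be a polynomial of degree at most $n$. Apply Theorem~\ref{thm:main}, with $\nu=n+1$, to
\[
\Phi(t,\mu)=\gamma(t)+\sum_{1\le|\alpha|\le n}\mu_\alpha t^\alpha.
\]
Let $Z(\mu)$ be the vector of Taylor coefficients of orders $1,\dots,n$ of $\widetilde\Phi(\cdot,\mu)-\gamma$ at $0$. The map $Z$ is as close to the identity in $C^1$ as we wish. It therefore vanishes at some $\mu_0$ at which $DZ$ is invertible. Up to a constant, $\widetilde\Phi(\cdot,\mu_0)$ has the same $n$-jet as $\gamma$, and the derivatives in $\mu$ span all $n$-jets modulo constants. This gives equivalence and versality. For the last assertion, take $\gamma=t_1^3+\dots+t_k^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagram}]
Choose a smooth function on $[-1,1]^2$ which has $0$ as a regular value and $\Gamma$ as its zero set. Its sign at a point can be taken according to the parity of the number of curves enclosing that point. Apply Theorem~\ref{thm:main}, with $k=l=1$ and $\nu=3$, to a primitive of this function in $t$. A regular zero set is stable under small perturbations.
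\end{proof}

\section{Open problems}\label{sec:open}

Our realization is exact only for phenomena of finite codimension. We do not know whether \eqref{eq:LE} can have a continuum of solutions on a smooth simply connected domain. The solutions built here have many bumps, and it would be interesting to list the singularities which occur at a prescribed Morse index. One may also ask for the strongest norm on boundary functions in which Theorem~\ref{thm:main} remains true, and for an analogue describing the nodal sets of sign-changing solutions, a topic raised in \cite{Arioli}. Finally, the forks are far from convex, and the method says nothing about Dancer's conjecture in dimension three and higher.

\appendix

\section{The ground state of the strip}

The nondegeneracy below is due to Dancer \cite{Dancer03}. We include a short proof, based on the nodal line argument of \cite{Lin}.

\begin{lemma}\label{lem:strip}
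There is a positive solution $U\in H_0^1(S)$ of $-\Delta U=U^p$ which satisfies \eqref{eq:U}, and for which the kernel of $-\Delta-pU^{p-1}$ in $H_0^1(S)$ is spanned by $U_x$.
\end{lemma}

\begin{proof}
By Steiner symmetrization in both variables, the quotient $\|\nabla u\|_2/\|u\|_{p+1}$ has a positive minimizer which is even in $x$ and in $y$. Let $U$ be the multiple which solves the equation. It tends to zero at infinity. Comparison with $e^{-a|x|}\cos(by)$, $a<b<1$, gives $U\le C_ae^{-a|x|}$ for all $a<1$. Taking $pa>1$ in $U=G_S(U^p)$, we get $U\le Ce^{-|x|}$. The lower bound in \eqref{eq:U} follows from Hopf's lemma and comparison with the harmonic functions $e^{\mp x}\cos y$.

Let $u_n=\partial_x^nU$. We claim that $u_n$ vanishes on $\partial S$, and that its $W^{2,4}$ norm on a portion of unit length around $x$ is at most $C_ne^{-|x|}$. This implies $|u_n|\le Ce^{-|x|}\cos y\le CU$. For $n=0$ the claim is the local elliptic estimate. If it holds below $n$, then $u_n$ has zero trace and local $W^{1,4}$ norm at most $Ce^{-|x|}$. Differentiating the equation gives
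\[
|\Delta u_n+pU^{p-1}u_n|\le CU^p.
\]
The local elliptic estimate completes the induction, and \eqref{eq:U} follows.

By minimality, $p$ is the second eigenvalue of $-\Delta\phi=\Lambda U^{p-1}\phi$. By Courant's theorem, every nonzero $\phi$ in the kernel has exactly two nodal domains. We may treat each parity class separately.

If $\phi$ is odd in $x$, it has one sign for $x>0$. Two such functions cannot be orthogonal, so $\phi$ is a multiple of $U_x$.

If $\phi$ is odd in $y$, it has one sign for $y>0$. Green's identity with $U_y$ on this half of the strip gives $\int_{y=\pi/2}U_y\phi_y=0$, which contradicts Hopf's lemma.

Let $\phi$ be even in both variables. The function $Y=xU_x+yU_y+\frac2{p-1}U$ solves the linearized equation and is negative on $\partial S$. Green's identity gives $\int_{y=\pi/2}Y\phi_y=0$. By unique continuation, $\phi_y(\cdot,\pi/2)$ does not vanish identically. It therefore has opposite signs at two points $0<a<b$. One nodal domain then contains an arc from $(a,\pi/2)$ to $(a,-\pi/2)$, and the other an arc from $(-b,\pi/2)$ to $(b,\pi/2)$. These arcs must cross, which is impossible.
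\end{proof}

\end{document}
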